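# The maximal cubic quotient of the braid algebra is finite on any number of strands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marin defined a quotient $Q_n$ of the braid group algebra by a cubic relation and one relation on three strands. For $n\le5$ he proved that it is a finitely generated module and that it is isomorphic, after extending scalars, to an algebra of chord diagrams due to Vogel. We prove both statements for all $n$. Finite generation holds over $\mathbb Z[a^{\pm1},b^{\pm1},c^{\pm1}]$, and persists when the cubic relation is replaced by a polynomial relation of any degree. We also prove the finite-dimensionality part of Vogel's conjecture.

## 1. Introduction

### 1.1 The algebras

Let $B_n$ be the braid group, with Artin generators $s_1,\dots,s_{n-1}$. Let $\Bbbk$ be a commutative ring and let $a\in\Bbbk^\times$. Put $d_i=s_i-a^2s_i^{-1}$ and
$$
r=s_1^{-1}d_2s_1-s_1d_2s_1^{-1}+(a^{-1}s_1-as_1^{-1})\,d_2-d_2\,(a^{-1}s_1-as_1^{-1}).
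$$
The relation $r=0$ is due to Ishii [Is]. When expanded, it is the twelve-term relation in the introduction of [M2]. Multiplying out gives two identities:
$$
r=\Big(s_1^{-1}d_2+a^{-1}s_1d_2s_1^{-1}-d_2\,(a^{-1}+s_1^{-1})\Big)(s_1-a), \tag{1}
$$
$$
a\,s_1rs_1=(s_1-a)(s_1d_2-d_2s_1)(s_1-a). \tag{2}
$$

Let $R=\mathbb Z[a^{\pm1},b^{\pm1},c^{\pm1}]$. The cubic Hecke algebra and Marin's *maximal cubic quotient* are
$$
H_n=RB_n/\big((s_1-a)(s_1-b)(s_1-c)\big),\qquad Q_n=H_n/(r).
$$
For $n=2$ the relation $r=0$ is omitted, here and below.

Let $\mathfrak B_n$ be the $\mathbb Z[\frac12]$-algebra generated by the symmetric group $S_n$ and elements $t_{ij}=t_{ji}$ ($i\ne j$), with relations
$$
\sigma t_{ij}\sigma^{-1}=t_{\sigma(i)\sigma(j)},\qquad [t_{ij},t_{kl}]=0,\qquad [t_{ij},t_{ik}+t_{jk}]=0,
$$
where different letters denote different indices. Write $\sigma_{ij}$ for the transposition $(i\ j)$. *Vogel's algebra* $\mathfrak V_n$ is the quotient of $\mathfrak B_n[\alpha,\beta]$ by
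$$
t_{ij}\sigma_{ij}=t_{ij},\qquad t_{ij}^2-(\alpha+\beta)t_{ij}+\tfrac{\alpha\beta}{2}(1+\sigma_{ij})=0. \tag{3}
$$
It is graded, with $S_n$ in degree $0$ and $t_{ij},\alpha,\beta$ in degree $1$.

A product of submodules always means the span of the products. Following [M2], we put $Q_n^{(k)}=L(uL)^k$, where $L$ is the image of $Q_{n-1}$ in $Q_n$ and $u$ is the subalgebra generated by $s_{n-1}$.

### 1.2 Previous results

The algebra $H_n$ is free of finite rank for $n\le5$ [M1]. By Coxeter's theorem [Co], it is not a finitely generated module for $n\ge6$.

Marin [M2] proved the following.

* $Q_3$ and $Q_4$ are free over $R$, of ranks $20$ and $264$.
* $Q_5$ is a finitely generated $R$-module, and $Q_5=Q_5^{(3)}\neq Q_5^{(2)}$.
* For $n\le5$, $Q_n$ and $\mathfrak V_n$ become isomorphic after extending scalars.

He left open whether $Q_n$ is finite-dimensional for $n\ge6$, even over $\mathbb Q(a,b,c)$. Vogel conjectured that $\mathfrak V_n$ is finite-dimensional and semisimple over $\mathbb Q(\alpha,\beta)$ for all $n$. This was known for $n\le5$; see [M2, §2.7–2.8] and [M3, §2.5].

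To my knowledge, neither finiteness question has been settled for any $n\ge6$. Finiteness for all $n$ was known for smaller quotients. These include the Birman–Murakami–Wenzl algebra and the algebra of Marin and Wagner [MW], which has an extra relation on four strands; see [G+] for an effective version of the latter result. Westbury's recent work on the exceptional series [We] uses the branching rules of $Q_n$. It stops at $n=5$ because $B_6/\langle\!\langle s_1^3\rangle\!\rangle$ is infinite.

### 1.3 New results

Our basic structure theorem uses only Ishii's relation.

**Theorem A.** *Let $n\ge3$, let $A$ be any quotient of $\Bbbk B_n/(r)$, and let $L$ be the image of $\Bbbk B_{n-1}$ in $A$. Put $\lambda_j=s_js_{j+1}\cdots s_{n-1}$, with $\lambda_n=1$, and*
$$
\Pi=\sum_{j=1}^n\lambda_j\,L\,s_{n-1}^{-1}\,L .
$$
*Then $A(s_i-a)\subset\Pi$ for $1\le i\le n-2$, and*
$$
A=\Pi+\Pi\,s_{n-1}s_{n-2}.
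$$

**Theorem B.** *For every $n\ge2$, $Q_n$ is a finitely generated $R$-module, and $Q_n=Q_n^{(3)}$.*

*More generally, let $f\in\Bbbk[x]$ be monic of degree $\delta\ge1$, with $f(0)\in\Bbbk^\times$. Then $\Bbbk B_n/(r,f(s_1))$ is spanned over $\Bbbk$ by at most $(8\delta)^{2^{n-2}}$ elements.*

In particular, every specialization of $Q_n$ over a field is finite-dimensional, in any characteristic. The exponent $3$ is the best possible uniform one, since $Q_5\ne Q_5^{(2)}$.

**Theorem C.** *For every $n\ge2$, $\mathfrak V_n$ is spanned over $\mathbb Z[\frac12,\alpha,\beta]$ by the elements $\sigma\,t_{i_1j_1}\cdots t_{i_kj_k}$ with $\sigma\in S_n$ and $k\le2^{n-2}$. In particular, the finite-dimensionality part of Vogel's conjecture holds.*

**Theorem D.** *Make $\mathcal O=\mathbb Q[[\alpha,\beta]]$ an $R$-algebra by $(a,b,c)\mapsto(-1,e^\alpha,e^\beta)$. For every $n\ge2$ there is an isomorphism of $\mathcal O$-algebras*
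$$
Q_n\otimes_R\mathcal O\;\cong\;\mathfrak V_n\otimes_{\mathbb Z[\frac12,\alpha,\beta]}\mathcal O .
$$
*Consequently $Q_n\otimes\mathbb Q(a,b,c)$ and $\mathfrak V_n\otimes\mathbb Q(\alpha,\beta)$ have the same finite dimension, and one is semisimple if and only if the other is.*

The tensor products in Theorem D are ordinary ones, not completed ones.

The proof of Theorem A identifies $B_n/B_{n-1}$ with a set of arcs in a disc. We measure an arc by its intersections with fixed rays, in the spirit of the curve diagrams of [FGRRW]. An arc meeting every ray is, after a change of coordinates, a word $s_1^{\pm1}\cdots s_{n-1}^{\pm1}$ in which inverting or deleting letters always lowers the complexity. Ishii's relation is a relation among exactly such words.

## 2. A lemma on arcs

### 2.1 Conventions

Let $D\subset\mathbb C$ be the closed unit disc, with real marked points $p_1<\dots<p_n$ in its interior. Identify $B_n$ with the group of isotopy classes of homeomorphisms of $D$ that fix $\partial D$ pointwise and permute the marked points. The product is composition. The generator $s_i$ is the counterclockwise half twist supported near $[p_i,p_{i+1}]$. Paths are piecewise smooth, and isotopies fix the boundary and the marked points.

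An *arc* is an embedded path from $1\in\partial D$ to a marked point, whose interior avoids $\partial D$ and the marked points. The standard arc is $\gamma_0=[p_n,1]$.

A *chain* is an embedded path that starts at $1$, otherwise avoids $\partial D$, visits all the marked points, and ends at one of them. The standard chain is $\Gamma_0=[p_1,1]$.

The *ray* $\rho_j$ is the closed straight segment from $p_j$ to $\sqrt{-1}\in\partial D$. Distinct rays meet only at this boundary point.

We use three standard facts.

* **(a)** The stabilizer of the isotopy class of $\gamma_0$ is $B_{n-1}=\langle s_1,\dots,s_{n-2}\rangle$.
* **(b)** $B_n$ acts transitively on isotopy classes of chains.
* **(c)** $B_{n-1}$ acts transitively on isotopy classes of arcs disjoint from $\rho_n$.

They follow from the change of coordinates principle [FM, §1.3 and §9.1]. Cutting $D$ along a chain gives a disc with no interior marked points. Cutting along $\gamma_0$ or $\rho_n$ gives a disc with interior marked points $p_1,\dots,p_{n-1}$, whose mapping class group is $B_{n-1}$.

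For $g\in B_n$, let $\ell(g)$ be the least number of points in which the interior of an arc isotopic to $g\gamma_0$, and transverse to the rays, meets $\rho_1\cup\dots\cup\rho_n$. By (a), $\ell$ is constant on each coset $gB_{n-1}$.

### 2.2 Detours

A *detour* of a chain $\Gamma$ is an arc that follows $\Gamma$ from $1$ to some marked point, passing each earlier marked point closely on the left or on the right. Up to isotopy it is determined by its endpoint and these choices. It is *full* if it ends at the last point of $\Gamma$.

For $\eta\in\{-1,0,1\}^{n-1}$, put
$$
s^\eta=s_1^{\eta_1}s_2^{\eta_2}\cdots s_{n-1}^{\eta_{n-1}}.
$$

**Lemma 2.1.** *Let $k\in\{1,\dots,n\}$ be minimal such that $\eta_i\ne0$ for all $i\ge k$. Then $s^\eta\gamma_0$ is the detour of $\Gamma_0$ that ends at $p_k$ and, for $k\le i\le n-1$, passes above $p_{i+1}$ if $\eta_i=1$ and below $p_{i+1}$ if $\eta_i=-1$.*

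*Proof.* If $k>1$ then $\eta_{k-1}=0$. So the factors of index at most $k-2$ commute with the remaining factors. They also fix $\gamma_0$, and we may discard them.

A detour of $\Gamma_0$ ending at $p_{i+1}$ meets the support of $s_i$ only in its final straight segment. Applying $s_i$ replaces this segment by one that passes above $p_{i+1}$ and ends at $p_i$. Applying $s_i^{-1}$ does the same below $p_{i+1}$. Apply this for $i=n-1,n-2,\dots,k$. ∎

### 2.3 The dichotomy

**Lemma 2.2.** *Every $g\in B_n$ satisfies at least one of the following.*

1. *$g\in\lambda_jB_{n-1}s_{n-1}^{-1}B_{n-1}$ for some $j$.*
2. *There are $h\in B_n$ and $\epsilon\in\{\pm1\}^{n-1}$ such that $g\in hs^\epsilon B_{n-1}$ and*
$$
\ell(hs^\eta)<\ell(g)\qquad\text{for all }\eta\in\{-1,0,1\}^{n-1}\text{ with }\eta\ne\epsilon .
$$

*Proof.* Let $m=\ell(g)$, and let $\gamma$ be a representative of $g\gamma_0$ with exactly $m$ crossings.

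*Case 1: $\gamma$, including its endpoint, is disjoint from some ray $\rho_j$.*

The half twist $s_i$ carries $\rho_{i+1}$ to $\rho_i$ up to isotopy. Hence $\lambda_j$ has a representative carrying $\rho_n$ onto $\rho_j$, and the class $\lambda_j^{-1}g\gamma_0$ contains an arc disjoint from $\rho_n$. By Lemma 2.1, so does the class $s_{n-1}^{-1}\gamma_0$. By (c),
$$
\lambda_j^{-1}g\gamma_0=g's_{n-1}^{-1}\gamma_0\qquad\text{for some }g'\in B_{n-1}.
$$
Now (a) gives statement 1.

*Case 2: $\gamma$ meets every ray.*

Let $p_e$ be the endpoint of $\gamma$. For each $j\ne e$, let $q_j$ be the point of $\gamma\cap\rho_j$ nearest to $p_j$. The segment $[q_j,p_j]$ meets $\gamma$ only at $q_j$. Choose thin, pairwise disjoint neighbourhoods of these $n-1$ segments. We may assume that each meets no other ray and meets $\gamma$ only in a short subarc through $q_j$.

Inside each neighbourhood, push that subarc along $[q_j,p_j]$ to form a finger with its tip at $p_j$ and its two sides on opposite sides of $\rho_j$. The resulting path $\Gamma$ is embedded and visits every marked point, so it is a chain. Away from the marked points it has exactly $m-(n-1)$ crossings with the rays.

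Near $p_j$, for $j\ne e$, the ray $\rho_j$ lies on one side of $\Gamma$. Passing $p_j$ on that side adds one crossing, and passing on the other side adds none. The full detour that takes the ray side at all $n-1$ points is isotopic to $\gamma$, by retracting the fingers. Every other detour, full or not, takes the ray side at no more than $n-2$ points. It therefore has at most
$$
m-(n-1)+(n-2)=m-1
$$
crossings.

By (b), choose $h\in B_n$ with $h\Gamma_0=\Gamma$. It carries detours of $\Gamma_0$ to the corresponding detours of $\Gamma$. By Lemma 2.1, the distinguished full detour is $hs^\epsilon\gamma_0$ for some $\epsilon\in\{\pm1\}^{n-1}$. For $\eta\ne\epsilon$, the arc $hs^\eta\gamma_0$ is one of the other detours. Together with (a), this gives statement 2. ∎

## 3. Finite generation of $Q_n$

### Proof of Theorem A

Put
$$
I=\sum_{i=1}^{n-2}(s_i-a)L .
$$
This is the image of the kernel of the character $\Bbbk B_{n-1}\to\Bbbk$, $s_i\mapsto a$, so it is a two-sided ideal of $L$.

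Let $F_m\subset A$ be the span of the braids $g$ with $\ell(g)\le m$, and let $F_{-1}=0$. We prove by induction on $m$ that
$$
F_mI\subset\Pi. \tag{4}
$$

Let $\ell(g)=m$. In case 1 of Lemma 2.2 we have $gI\subset\Pi L=\Pi$. In case 2 we have $gI=hs^\epsilon I$. Since $F_{m-1}I$ is a right $L$-module, contained in $\Pi$ by induction, it suffices to show that
$$
hs^\epsilon(s_i-a)\in F_{m-1}I\qquad(1\le i\le n-2). \tag{5}
$$

Conjugation by $(s_1\cdots s_{n-1})^{i-1}$ sends $(s_1,s_2)$ to $(s_i,s_{i+1})$. So (1) gives the following relation in $A$:
$$
\sum_{\mu\in\{-1,0,1\}}\ \sum_{\nu=\pm1}s_i^\mu s_{i+1}^\nu\,(s_i-a)\,c_{\mu\nu}=0, \tag{6}
$$
where
$$
c_{-1,1}=1,\qquad c_{1,1}=a^{-1}s_i^{-1},\qquad c_{0,1}=-(a^{-1}+s_i^{-1}),\qquad c_{\mu,-1}=-a^2c_{\mu,1}.
$$
Each $c_{\mu\nu}$ is a Laurent polynomial in $s_i$, and **$c_{\mu\nu}$ is a unit of $L$ whenever $\mu\neq0$.**

Multiply (6) on the left by $hs_1^{\epsilon_1}\cdots s_{i-1}^{\epsilon_{i-1}}$ and on the right by $s_{i+2}^{\epsilon_{i+2}}\cdots s_{n-1}^{\epsilon_{n-1}}$. The right-hand factor commutes with $s_i$, so we obtain
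$$
\sum_{\mu,\nu}hs^{\eta(\mu,\nu)}\,(s_i-a)\,c_{\mu\nu}=0,
$$
where $\eta(\mu,\nu)$ is $\epsilon$ with its entries in positions $i$ and $i+1$ replaced by $\mu$ and $\nu$.

By Lemma 2.2, every term with $(\mu,\nu)\ne(\epsilon_i,\epsilon_{i+1})$ lies in $F_{m-1}I$. Hence so does the remaining term $hs^\epsilon(s_i-a)c_{\epsilon_i\epsilon_{i+1}}$. Since $\epsilon_i\ne0$, its last factor is a unit of $L$. This proves (5), and hence (4).

As $A=\bigcup_mF_m$, we get $AI\subset\Pi$, which is the first assertion.

For the second, note that $A=\Bbbk\cdot1+\sum_{i=1}^{n-1}A(s_i-a)$. We have $1=\lambda_{n-1}s_{n-1}^{-1}\in\Pi$, and the summands with $i\le n-2$ lie in $\Pi$. The braid relation gives
$$
s_{n-1}s_{n-2}\,(s_{n-1}-a)=(s_{n-2}-a)\,s_{n-1}s_{n-2}.
$$
Therefore $A(s_{n-1}-a)=A(s_{n-2}-a)s_{n-1}s_{n-2}\subset\Pi s_{n-1}s_{n-2}$. ∎

### Proof of Theorem B

Let $A_n=\Bbbk B_n/(r,f(s_1))$. The algebra $A_2$ is spanned by $q_2=\delta$ elements. Suppose that $A_{n-1}$ is spanned by $q_{n-1}$ elements. Then so is its image $L$ in $A_n$, and Theorem A shows that $A_n$ is spanned by
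$$
q_n=2n\,q_{n-1}^2
$$
elements. The numbers $q_n'=(2n+4)q_n$ satisfy $q_2'=8\delta$ and
$$
q_n'=4n(n+2)\,q_{n-1}^2\le(q_{n-1}')^2 .
$$
Hence $q_n\le(8\delta)^{2^{n-2}}$.

Taking $\Bbbk=R$ and $f=(x-a)(x-b)(x-c)$ gives the finite generation of $Q_n$.

Finally, $\lambda_j\in Lu$, so $\Pi\subset Q_n^{(2)}$ and $\Pi s_{n-1}s_{n-2}\subset Q_n^{(3)}$. Thus $Q_n=Q_n^{(3)}$ for $n\ge3$. The case $n=2$ is trivial. ∎

## 4. Finite generation of Vogel's algebra

Put $G_n=\mathfrak V_n/(\alpha,\beta)$. We prove that $G_n$ vanishes in degrees greater than $2^{n-2}$.

This implies Theorem C. Indeed, a word of larger degree in $\mathfrak V_n$ then lies in $\alpha\mathfrak V_n+\beta\mathfrak V_n$. By homogeneity it is a $\mathbb Z[\frac12,\alpha,\beta]$-linear combination of words with fewer factors $t_{ij}$, and we can repeat the reduction.

Fix $n\ge3$ and write $G=G_n$. Let $W$ be its degree zero part, which is spanned by $S_n$. Let $G^{(i)}$ be the subalgebra generated by the $\sigma_{jk}$ and $t_{jk}$ with $j,k\ne i$. It is a graded quotient of $G_{n-1}$.

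The first lemma is the usual combing of chord diagrams.

**Lemma 4.1.** *For each $i$, we have $G=WG^{(i)}+\sum_{j\ne i}G\,t_{ij}$.*

*Proof.* The left ideal $\mathfrak l=\sum_{j\neq i}Gt_{ij}$ is stable under right multiplication by $G^{(i)}$. For permutations, and for generators $t_{kl}$ commuting with $t_{ij}$, this is clear. The remaining case follows from
$$
t_{ij}t_{jk}=(t_{jk}+t_{ik})\,t_{ij}-t_{ij}\,t_{ik}.
$$
Now $G$ is spanned by words $\sigma t_{i_1j_1}\cdots t_{i_kj_k}$. If no factor $t$ involves the index $i$, the word lies in $WG^{(i)}$. Otherwise, looking at the rightmost such factor shows that the word lies in $\mathfrak l\,G^{(i)}=\mathfrak l$. ∎

**Lemma 4.2.** *Let $v$ be an element of a left $G$-module such that $\sigma_{12}v=v$ and $t_{ij}v=0$ for all $i,j<n$. Then $Gv=WG^{(1)}v$.*

*Proof.* Put $w=t_{1n}v$. We first show that $t_{2k}w=0$ for every $k\ne2$.

For $k\notin\{1,n\}$, we have $t_{2k}w=t_{1n}t_{2k}v=0$.

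For $k=1$, we have $t_{12}w=t_{12}\sigma_{12}t_{1n}v=t_{12}t_{2n}v$. Therefore
$$
2\,t_{12}w=t_{12}(t_{1n}+t_{2n})v=(t_{1n}+t_{2n})t_{12}v=0 .
$$

For $k=n$, use $\sigma_{1n}w=w$ to get $t_{2n}w=t_{2n}\sigma_{1n}w=\sigma_{1n}t_{12}w=0$.

Lemma 4.1, applied with $i=1$ and then with $i=2$, now gives
$$
Gv=WG^{(1)}v+Gw=WG^{(1)}v+WG^{(2)}w .
$$
Since $t_{1n}\in G^{(2)}=\sigma_{12}G^{(1)}\sigma_{12}$ and $\sigma_{12}v=v$, the second summand is contained in the first. ∎

**Proposition 4.3.** $G=W\,G^{(1)}\,G^{(n)}\,W$.

*Proof.* Let $C$ be the positive degree part of $G^{(n)}$. Put $X=WG^{(1)}G^{(n)}$ and $\pi=\frac12(1+\sigma_{12})\in G^{(n)}$. Applying Lemma 4.2 to the class of $\pi$ in the left module $G/GC$ gives
$$
G\pi\subset X+GC .
$$

The module $C$ is spanned by elements $\sigma t_{12}x$ with $\sigma\in S_{n-1}$ and $x\in G^{(n)}$. Since $t_{12}=\pi t_{12}$, it follows that
$$
GC=G\pi C\subset X+GC^2 .
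$$
Iterating gives $GC\subset X+GC^k$ for all $k$. All these modules are graded, and $GC^k$ lies in degrees at least $k$. Hence $GC\subset X$.

In particular $Gt_{12}\subset X$. Since $G=W+Gt_{12}W$, we conclude that $G=XW$. ∎

The algebra $G_2$ vanishes in degrees greater than $1$. By Proposition 4.3, the top degree at most doubles from $G_{n-1}$ to $G_n$. This proves Theorem C. ∎

## 5. Comparison of the two algebras

### 5.1 Two known results

Let $P_n$ be the pure braid group, and let $\mathcal J$ be the kernel of $\mathbb QB_n\to\mathbb QS_n$. Let $\widehat{\mathfrak B}_n$ be the degree completion of $\mathbb Q\otimes\mathfrak B_n$.

**(K1)** (Kohno, Drinfeld; see [Ko], [Dr], [BN].) There is a homomorphism $Z:\mathbb QB_n\to\widehat{\mathfrak B}_n$ that lifts the projection to $\mathbb QS_n$ and satisfies $Z(s_1)=\sigma_{12}e^{t_{12}}$. For every $k$ it induces an isomorphism
$$
\mathbb QB_n/\mathcal J^k\;\cong\;\widehat{\mathfrak B}_n/(\text{degree}\ge k).
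$$
This is the map defined by a rational associator, with the $t_{ij}$ rescaled by $2$.

**(K2)** ([M2, §2.1.1 and §3.1].) The algebra $H_3$ embeds in a product of matrix algebras over $R$ by means of seven explicit representations. The element $r$ vanishes in all of them except
$$
U_{b,c}:\qquad s_1\mapsto\begin{pmatrix}b&0\\-b&c\end{pmatrix},\qquad s_2\mapsto\begin{pmatrix}c&c\\0&b\end{pmatrix}.
$$

In $U_{b,c}$ we have $s_1s_2=bc\begin{pmatrix}1&1\\-1&0\end{pmatrix}$, so $(s_1s_2)^3=-b^3c^3$. Thus (K2) gives
$$
\big((s_1s_2)^3+b^3c^3\big)\,r=0\quad\text{in }H_3. \tag{7}
$$

### 5.2 Truncations

Write $Q_n^{\mathcal O}$ and $\mathfrak V_n^{\mathcal O}$ for the two algebras in Theorem D. Let $\mathfrak a\subset Q_n^{\mathcal O}$ be the ideal generated by $\alpha$, $\beta$ and $\mathcal J$. Let $\mathfrak b\subset\mathfrak V_n^{\mathcal O}$ be the ideal generated by $\alpha$, $\beta$ and the $t_{ij}$.

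**Lemma 5.1.** *The map $Z$ induces compatible isomorphisms $Q_n^{\mathcal O}/\mathfrak a^k\cong\mathfrak V_n^{\mathcal O}/\mathfrak b^k$ for all $k$.*

*Proof.* By (K1), $Z$ identifies $\mathcal OB_n/(\alpha,\beta,\mathcal J)^k$ with
$$
E=(\mathbb Q\otimes\mathfrak B_n[\alpha,\beta])/(\text{degree}\ge k).
$$
We must show that the two sets of defining relations generate the same ideal of $E$.

Put $t=t_{12}$ and $\pi_\pm=\frac12(1\pm\sigma_{12})$. The relations (3) generate the same ideal as the two elements
$$
t\,\pi_-\qquad\text{and}\qquad(t-\alpha)(t-\beta)\,\pi_+ . \tag{8}
$$
For $f(x)=(x+1)(x-e^\alpha)(x-e^\beta)$ we have
$$
f(Z(s_1))\,\pi_-=(1-e^t)(e^t+e^\alpha)(e^t+e^\beta)\,\pi_-,
$$
$$
f(Z(s_1))\,\pi_+=(e^t+1)(e^t-e^\alpha)(e^t-e^\beta)\,\pi_+ .
$$
These are unit multiples of the elements (8). So the cubic relation alone generates Vogel's ideal in $E$.

For $n\ge3$, the image of $(s_1s_2)^3+b^3c^3$ in $E$ has degree zero part $2$, so it is a unit. By (7), $r$ already lies in the ideal generated by the cubic relation. ∎

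### 5.3 The special fibre

Lemma 5.1 compares only completions. To compare the algebras themselves, we must show that completing $Q_n^{\mathcal O}$ loses nothing.

Let $\overline Q_n=Q_n^{\mathcal O}/(\alpha,\beta)$. This is the specialization of $Q_n$ over $\mathbb Q$ at $(a,b,c)=(-1,1,1)$. It is finite-dimensional by Theorem B. Its cubic relation is $(s_i-1)(s_i^2-1)=0$, so in $\overline Q_n$ we have
$$
d_i=s_i-s_i^{-1}=s_i^2-1,\qquad s_id_i=d_i,\qquad d_i^2=0 . \tag{9}
$$

Recall Artin's generators of $P_n$:
$$
x_{ij}=(s_{j-1}\cdots s_{i+1})\,s_i^2\,(s_{j-1}\cdots s_{i+1})^{-1}\qquad(i<j).
$$
Let $N_j\subset P_n$ be the kernel of forgetting the $j$-th strand. It is generated by the $x_{ij}$ with $i<j$ and the $x_{jk}$ with $k>j$. The subgroups $N_j$ are conjugate in $B_n$. The group $B_{n-1}$ normalizes $N_n$, and $P_n=N_n\rtimes P_{n-1}$.

**Lemma 5.2.** *The image of $\mathcal J$ in $\overline Q_n$ is nilpotent.*

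*Proof.* For $n=2$ this follows from (9). Let $n\ge3$ and assume the result for $n-1$.

By Lemma 5.1 modulo $(\alpha,\beta)$ and Theorem C, $Z$ induces an isomorphism $\overline Q_{n-1}\cong\mathbb Q\otimes G_{n-1}$. In the latter algebra, the antisymmetrizing idempotent $\varepsilon\in\mathbb QS_{n-1}$ satisfies $t_{ij}\varepsilon=\varepsilon t_{ij}=0$, because $t_{ij}\sigma_{ij}=\sigma_{ij}t_{ij}=t_{ij}$. Thus $\overline Q_{n-1}$ has a central idempotent $\varepsilon$ that acts as the identity on the sign representation and satisfies $s_i\varepsilon=-\varepsilon$ for $i\le n-2$.

Let $M$ be a simple $\overline Q_n$-module. It suffices to find a nonzero $P_n$-fixed vector in $M$. Since $P_n$ is normal in $B_n$, it then acts trivially on $M$. As $M$ is arbitrary, the image of $\mathcal J$ then lies in the Jacobson radical of the finite-dimensional algebra $\overline Q_n$, and so is nilpotent.

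If $\varepsilon M=M$, then $s_1$ and all its conjugates act as $-1$, and we are done. Otherwise choose a simple $\overline Q_{n-1}$-submodule of $(1-\varepsilon)M$. By induction it is a representation of $S_{n-1}$, and it is not the sign representation. Hence it contains a vector $v\ne0$ with
$$
s_{n-2}v=v\qquad\text{and}\qquad gv=v\ \text{ for all }g\in P_{n-1}.
$$
Put $w=d_{n-1}v$. We claim that some $N_j$ has a nonzero fixed vector in $M$.

If $w=0$, then $v$ is fixed by $P_{n-1}$ and by $x_{n-1,n}=s_{n-1}^2$. So it is fixed by $N_{n-1}$.

Suppose that $w\ne0$. By (9), $s_{n-1}w=w$. Apply the relation (2) for the pair $(s_{n-2},s_{n-1})$ to $v$:
$$
0=(s_{n-2}+1)(s_{n-2}d_{n-1}-d_{n-1}s_{n-2})(s_{n-2}+1)v=2\,(s_{n-2}^2-1)w .
$$
So $w$ is fixed by $x_{n-2,n-1}=s_{n-2}^2$ and by $x_{n-2,n}=s_{n-1}s_{n-2}^2s_{n-1}^{-1}$. The elements $x_{i,n-2}$ fix $v$ and commute with $s_{n-1}$, so they also fix $w$. Thus $N_{n-2}$ fixes $w$, and the claim follows.

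By conjugacy, $M^{N_n}\neq0$. This subspace is a $\overline Q_{n-1}$-module, so by induction it contains a nonzero $P_{n-1}$-fixed vector. That vector is fixed by $P_n=N_n\rtimes P_{n-1}$. ∎

### 5.4 Proof of Theorem D

Let $\mathfrak m=(\alpha,\beta)\subset\mathcal O$. By Theorems B and C, both $Q_n^{\mathcal O}$ and $\mathfrak V_n^{\mathcal O}$ are finitely generated modules over the complete Noetherian local ring $\mathcal O$. They are therefore $\mathfrak m$-adically complete and separated.

By Lemma 5.2 and Theorem C, for large $k$ we have
$$
\mathfrak a^k\subset\mathfrak mQ_n^{\mathcal O}\subset\mathfrak a,\qquad \mathfrak b^k\subset\mathfrak m\mathfrak V_n^{\mathcal O}\subset\mathfrak b .
$$
So the $\mathfrak a$-adic and $\mathfrak b$-adic topologies are the $\mathfrak m$-adic ones. Lemma 5.1 now gives
$$
Q_n^{\mathcal O}=\varprojlim Q_n^{\mathcal O}/\mathfrak a^k\;\cong\;\varprojlim\mathfrak V_n^{\mathcal O}/\mathfrak b^k=\mathfrak V_n^{\mathcal O}.
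$$

It remains to compare the generic algebras. The cubic relation and the right side of (2) are homogeneous in $s_1,s_2,a,b,c$. Replace $s_i$ by $-a^{-1}s_i$, and put $b'=-b/a$ and $c'=-c/a$. This exhibits $Q_n\otimes\mathbb Q(a,b,c)$ as a scalar extension of the algebra with parameters $(-1,b',c')$ over $\mathbb Q(b',c')$.

The series $e^\alpha$ and $e^\beta$ are algebraically independent over $\mathbb Q$. Hence $Q_n^{\mathcal O}\otimes\operatorname{Frac}\mathcal O$ is a scalar extension of that same algebra. By the isomorphism just proved, it is also a scalar extension of $\mathfrak V_n\otimes\mathbb Q(\alpha,\beta)$. In characteristic $0$, field extensions change neither the dimension nor the semisimplicity of a finite-dimensional algebra. ∎

## 6. Remarks

1. For any $\alpha_0,\beta_0\in\mathbb C$, specialize $(\alpha,\beta)$ to $(\hbar\alpha_0,\hbar\beta_0)$ in Theorem D and rescale the $t_{ij}$ by $\hbar$. Over $\mathbb C((\hbar))$, this identifies $Q_n$ at $(-1,e^{\hbar\alpha_0},e^{\hbar\beta_0})$ with $\mathfrak V_n$ at $(\alpha_0,\beta_0)$. This is the form of the comparison in [M2], now for all $n$.

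2. According to [M2, §2.7], Vogel computed the generic dimensions $141824$ and $6799151$ for $\mathfrak V_6$ and $\mathfrak V_7$, assuming that they are finite. Theorem C removes that assumption, and Theorem D transfers any such computation to $Q_n$. I have not verified these numbers, and they are not used above.

3. The bounds in Theorems B and C are not claimed to be sharp. This paper does not decide whether $Q_n$ is free over $R$ for $n\ge5$, nor the semisimplicity part of Vogel's conjecture.
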